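# The Galvin property at singular cardinals, and a converse to the theorem on sums of p-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou proved that iterated sums of p-points have the Galvin property. Benhamou and Goldberg proved a converse on regular cardinals, assuming the Ultrapower Axiom (UA) and that irreducible ultrafilters are Dodd sound. We characterize the countably complete Galvin ultrafilters on singular strong limit cardinals from UA alone. We then extend Benhamou's inner model theorem to all countably complete ultrafilters and all cardinals. On inaccessible cardinals we strengthen the conclusion of his theorem to a uniform Galvin property. This form has a converse under UA alone, and in ZFC for ultrafilters with finitely many skies. The same method proves the minimality conjectures of Benhamou and Dobrinen.

## 1. Introduction

For an ultrafilter $U$, $\mathrm{Gal}(U,\mu,\theta)$ says that every $\theta$-sequence of members of $U$ has $\mu$ many terms whose intersection is in $U$. An ultrafilter on $\lambda$ is *Galvin* if $\mathrm{Gal}(U,\lambda,\lambda^+)$ holds. Other terminology is recalled in §2.

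### Known results

Benhamou [Be] proved that a $\kappa$-complete ultrafilter on $\kappa$ which is an iterated sum of p-points on cardinals $\le\kappa$ is Galvin. He deduced that in a Mitchell–Steel model with no measurable limit of superstrong cardinals, every $\kappa$-complete ultrafilter on $\kappa$ is Galvin.

The strongest sequel is due to Benhamou and Goldberg [BG]. Assume UA and that every irreducible ultrafilter is Dodd sound. Then a uniform countably complete ultrafilter $U$ on a **regular** cardinal $\kappa$ satisfies $\mathrm{Gal}(U,\kappa,2^\kappa)$ if and only if

> $(\mathrm S)$ $\;U\cong\sum_D W_d$, where $D$ has size less than $\kappa$ and each $W_d$ is an iterated sum of p-points on $\kappa$.

Gitik showed that this equivalence is not provable in ZFC (see the note added in proof to [Be]). Singular cardinals are left open in [BG]. Benhamou and Weltsch [BW] obtained results for normal fine measures on $P_\kappa(\lambda)$, including singular $\lambda$.

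Benhamou and Dobrinen [BD] connected the subject with the Tukey order. They conjectured that normal measures are Tukey minimal, as selective ultrafilters on $\omega$ are [RT]. Their *general minimality conjecture* says that a normal measure Tukey below a finite product of normal measures is one of the factors.

### New results

**Definition.** Let $\lambda$ be singular. An ultrafilter is *$\lambda$-tame* if it is isomorphic to a sum $\sum_DW_d$ with the following properties. The size of $D$ is less than $\lambda$, and there is a single nondecreasing $f:\lambda\to\lambda$ such that each $W_d$ is an iterated sum of ultrafilters $Z$ satisfying

$$(*)\qquad \text{for some cardinal }\mu\in(\operatorname{cf}\lambda,\lambda),\ Z\text{ is }\mu\text{-complete and has size at most }f(\mu).$$

**Theorem A.** Let $\lambda$ be a singular strong limit cardinal of uncountable cofinality.

1. (ZFC) Every $\lambda$-tame ultrafilter $U$ satisfies $\mathrm{Gal}(U,\lambda,\lambda^+)$.
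2. (UA) For a countably complete ultrafilter $U$ on $\lambda$, the following are equivalent: $U$ is $\lambda$-tame; $\mathrm{Gal}(U,\lambda,\lambda^+)$; $\mathrm{Gal}(U,\lambda,2^\lambda)$.

The components of a tame ultrafilter need not be p-points, or even Galvin. Under the hypotheses of [BG], the restrictions on $\lambda$ are automatic for uniform ultrafilters (Remark 3.4). So Theorem A completes their characterization at every cardinal.

Let (H) be the conjunction of GCH, UA, and the statement that every irreducible ultrafilter is isomorphic to a Dodd sound $\delta$-complete ultrafilter on some $\delta$. By work of Schlutzenberg and Goldberg, (H) holds in iterable Mitchell–Steel models; see [Be] and [BG].

**Theorem B.** Assume (H). Let $\mu$ be an infinite cardinal that is not a measurable limit of superstrong cardinals. Then every countably complete ultrafilter $U$, on any set, satisfies $\mathrm{Gal}(U,\mu,\mu^+)$.

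For the remaining results, fix an inaccessible cardinal $\kappa$.

**Definition.** An ultrafilter $U$ is *uniformly Galvin* if there are colourings $c_i$ of $U$ for $i<\kappa$, each with fewer than $\kappa$ colours, with the following property. Suppose $A\in U$, and for each $i<\kappa$, $\mathcal A_i\subseteq U$ consists of fewer than $\kappa$ sets of $c_i$-colour $c_i(A)$. Then $\bigcap_{i<\kappa}\bigcap\mathcal A_i\in U$.

This implies $\mathrm{Gal}(U,\kappa,\kappa^+)$. There are at most $\kappa$ colour classes in all, so a $\kappa^+$-sequence has a term $A$ that shares each of its colours with $\kappa^+$ other terms. Now choose one new term of colour $c_i(A)$ for each $i$.

**Theorem C.** Let $U$ be a countably complete ultrafilter on $\kappa$.

1. (ZFC) $U$ satisfies (S) if and only if it is uniformly Galvin and has finitely many skies.
2. (UA) $U$ satisfies (S) if and only if it is uniformly Galvin.

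For $\kappa$-complete $U$, condition (S) just says that $U$ is an iterated sum of p-points.

**Theorem D.** Let $D_1,\dots,D_n$ be normal measures on $\kappa$, and let $U\le_TD_1\times\dots\times D_n$ be a nonprincipal ultrafilter.

1. (ZFC) $D_i\le_{RF}U$ for some $i$. Hence normal measures are Tukey minimal among nonprincipal ultrafilters, and the general minimality conjecture holds.
2. If $U$ has finitely many skies, or if UA holds, then $U$ is isomorphic to a finite Fubini product of the $D_i$, with repetitions allowed.

Two questions are not settled here. I do not know whether UA alone makes the ordinary Galvin property equivalent to (S) at a measurable cardinal. I also do not know whether the hypothesis on skies can be dropped in ZFC.

## 2. Preliminaries

The *size* of an ultrafilter is the least cardinality of one of its members. We freely restrict ultrafilters to sets of measure one. The completeness of a nonprincipal countably complete ultrafilter is a measurable cardinal. Each property $\mathrm{Gal}(U,\mu,\theta)$ passes to Rudin–Keisler predecessors.

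A *p-point on $\kappa$* is a nonprincipal $\kappa$-complete ultrafilter on $\kappa$ in whose ultrapower $\kappa$ is represented by a function with all fibres of size $<\kappa$.

The sum $\sum_ZW_x$ consists of the sets $A$ of pairs with $\{x:A_x\in W_x\}\in Z$, where $A_x$ is the fibre of $A$ over $x$. A $0$-fold sum is a principal ultrafilter. An $(n+1)$-fold sum of ultrafilters from a given class is a sum $\sum_ZW_x$ with $Z$ in the class and each $W_x$ an $n$-fold sum. An *iterated sum* is an ultrafilter isomorphic to an $n$-fold sum for some $n<\omega$.

Thus an $n$-fold sum $W$ is given by a tree of sequences of length at most $n$, with an ultrafilter $Z_t$ at each nonterminal node $t$. A set $A$ is in $W$ if and only if there are sets $A_t\in Z_t$ such that

$$\{x: x(m)\in A_{x\restriction m}\text{ for all }m<n\}\subseteq A.\tag{1}$$

For countably complete ultrafilters, iterated sums correspond to finite internal iterated ultrapowers, by Łoś's theorem. We write $D\le_{RF}U$ if $U\cong\sum_DW_d$ for some $W_d$. Equivalently, $j_U=j^{M_D}_Z\circ j_D$ for some $Z\in M_D$.

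A nonprincipal countably complete ultrafilter is *irreducible* if its RF-predecessors are all principal or isomorphic to it. An ultrafilter is *$\nu$-irreducible* if its RF-predecessors of size $<\nu$ are all principal. An irreducible ultrafilter of size at least $\nu$ is $\nu$-irreducible. A uniform $Z$ on $\delta$ is *Dodd sound* if the map $A\mapsto j_Z(A)\cap[\mathrm{id}]_Z$ on $P(\delta)$ belongs to $M_Z$.

A *sky boundary* of $U$ is an ordinal $0<\nu<j_U(\kappa)$ closed under $j_U(f)$ for every $f:\kappa\to\kappa$. We say $U$ has *finitely many skies* if it has finitely many sky boundaries.

Filters are ordered by reverse inclusion. The relation $U\le_TF$ means that some map $U\to F$ sends unbounded families to unbounded families. Equivalently, there is a monotone map $F\to U$ with cofinal range.

We use UA only through two theorems of Goldberg [Go].

**(G1)** (UA) A countably complete ultrafilter has finitely many RF-predecessors up to isomorphism. Its ultrapower is a finite internal iteration of irreducible ultrafilters.

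**(G2)** (UA; the limit case of the Irreducibility Theorem) If $\nu$ is a singular strong limit cardinal and $Z$ is countably complete and $\nu$-irreducible, then $M_Z$ is closed under $\nu$-sequences.

## 3. Singular cardinals

In this section, except in Remark 3.4, $\lambda$ is a singular strong limit cardinal and $\rho=\operatorname{cf}\lambda>\omega$.

**Lemma 3.1.** Let $\theta\le\tau$ be infinite cardinals. Let $W$ be an $n$-fold sum such that, on each level of its tree, either all $Z_t$ have size $\le\theta$ or all $Z_t$ are $\tau^+$-complete. Then there is a map $e:W\to P(\theta)$ such that any $\tau$ or fewer sets with the same $e$-value have their intersection in $W$.

*Proof.* We find an ultrafilter $E$ on $\theta$ and $\tau^+$-complete ultrafilters $W_y$ for $y<\theta$ such that
$$A\in W\iff\{y:A\in W_y\}\in E.$$
Then $e(A)=\{y:A\in W_y\}$ works.

We use induction on $n$; the case $n=0$ is trivial. Write $W=\sum_ZW^x$, and take $E^x$ and $W^x_y$ for $W^x$.

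If $Z$ has size $\le\theta$, let $E=\sum_ZE^x$, whose underlying set has size $\theta$. Let $W_{(x,y)}$ be the copy of $W^x_y$ on the fibre over $x$.

If $Z$ is $\tau^+$-complete, then it is $(2^{2^\theta})^+$-complete. So $E^x$ has a constant value $E$ for $Z$-almost all $x$. Put $W_y=\sum_ZW^x_y$. For each $A$, the set $\{y:A_x\in W^x_y\}$ is constant for $Z$-almost all $x$, and its constant value is $\{y:A\in W_y\}$. This gives the required equivalence. ∎

**Proof of Theorem A(1).** Let $U=\sum_DW_d$ and $f$ witness tameness. Since $\rho>\omega$, there is a continuous increasing sequence $\langle\mu_i:i<\rho\rangle$, cofinal in $\lambda$, of singular cardinals above $\rho$ that are closed under $f$. Put $\mu_\rho=\lambda$.

Fix $d$. For each node $t$ of the tree of $W_d$, let $\mu(t)$ witness $(*)$ for $Z_t$. Since $W_d$ is $\rho^+$-complete, we can shrink the tree so that
$$a_m=\min\{i:\mu(t)<\mu_{i+1}\}$$
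depends only on the level $m$ of $t$. The ultrafilters on level $m$ then have size $<\mu_{a_m+1}$. If $a_m>0$, they are $\mu_{a_m}$-complete, and hence $\mu_{a_m}^+$-complete because $\mu_{a_m}$ is singular.

For $\gamma<\rho$, let $\gamma'$ be the least $a_m$ above $\gamma$, or $\rho$ if there is none. Lemma 3.1 applies to $W_d$ with $\theta=\mu_{\gamma+1}$ and $\tau=\mu_{\gamma'}$. Let $e_{d,\gamma}$ be the resulting map.

Now let $A^\xi\in U$ for $\xi<\lambda^+$. As $\lambda$ is a strong limit, we may assume that $G=\{d:A^\xi_d\in W_d\}\in D$ does not depend on $\xi$. For $i<\rho$ put
$$c_i(\xi)=\langle e_{d,\gamma}(A^\xi_d):d\in G,\ \gamma\le i\rangle .$$
Each $c_i$ takes fewer than $\lambda$ values. As in Galvin's argument, there is therefore a $\xi^*$ whose $c_i$-class has size $\lambda^+$ for every $i$. Choose a subset $I_i$ of this class with $|I_i|=\mu_i$. Then $I=\bigcup_iI_i$ has size $\lambda$.

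Fix $d\in G$. The finitely many ordinals $a_m$ attached to $d$ cut $\rho$ into intervals of the form $[\gamma,\gamma')$. For such an interval, the set $J=\bigcup_{\gamma\le i<\gamma'}I_i$ has size at most $\mu_{\gamma'}$. Moreover $e_{d,\gamma}(A^\xi_d)=e_{d,\gamma}(A^{\xi^*}_d)$ for all $\xi\in J$. Hence $\bigcap_{\xi\in J}A^\xi_d\in W_d$.

There are finitely many intervals, so $\bigcap_{\xi\in I}A^\xi_d\in W_d$. This holds for every $d\in G$, so $\bigcap_{\xi\in I}A^\xi\in U$. ∎

The next lemma adapts the thin-diamond argument of [BG] to singular cardinals; compare also [BW].

**Lemma 3.2.** Let $j:V\to M$ be the ultrapower by a countably complete ultrafilter $U$. Suppose that $\eta\le j(\lambda)$ and $\mathcal A\in M$ satisfy:

- $j(A)\cap\eta\in\mathcal A$ for all $A\subseteq\lambda$;
- $|\mathcal A|^M<j(\lambda)$, and $j(f)(|\mathcal A|^M)\le\eta$ for every nondecreasing $f:\lambda\to\lambda$.

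Then $\mathrm{Gal}(U,\lambda,2^\lambda)$ fails.

*Proof.* Let $x\mapsto\eta_x\le\lambda$ and $x\mapsto\mathcal A_x$ represent $\eta$ and $\mathcal A$, with $|\mathcal A_x|<\lambda$. For each $A\subseteq\lambda$, the set $B_A=\{x:A\cap\eta_x\in\mathcal A_x\}$ is in $U$.

Suppose that $I\subseteq P(\lambda)$ has size $\lambda$ and that $B=\bigcap_{A\in I}B_A\in U$. Write $I{\restriction}\xi=\{A\cap\xi:A\in I\}$. For each $\beta<\lambda$ there is $\xi<\lambda$ with $|I{\restriction}\xi|>|\beta|$, since otherwise $|I|\le|\beta|^\rho<\lambda$. Let $f(\beta)$ be the least such $\xi$. The function $f$ is nondecreasing.

For $x\in B$ we have $I{\restriction}\eta_x\subseteq\mathcal A_x$, so $\eta_x<f(|\mathcal A_x|)$. Thus $\eta<j(f)(|\mathcal A|^M)$, a contradiction. ∎

**Lemma 3.3** (UA). Let $i:V\to N$ be the ultrapower by a countably complete ultrafilter. Suppose $0<\nu\le i(\lambda)$ is closed under $i(f)$ for every nondecreasing $f:\lambda\to\lambda$. Let $Z$ be a countably complete $\nu$-irreducible ultrafilter of $N$ whose embedding $h:N\to M$ has critical point below $\nu$. If $j_U=h\circ i$, then $\mathrm{Gal}(U,\lambda,2^\lambda)$ fails.

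*Proof.* First, $\nu$ is a singular strong limit cardinal in $N$. Closure under constant functions gives $\nu>i(\rho)$. Closure under the image of $\xi\mapsto2^{|\xi|}$ makes $\nu$ a strong limit. If $C\subseteq\lambda$ is cofinal of order type $\rho$, closure under the image of $\xi\mapsto\min(C\setminus(\xi+1))$ makes $i(C)\cap\nu$ cofinal in $\nu$.

By (G2) in $N$, the model $M$ is closed under $\nu$-sequences from $N$. There is $\gamma<\nu$ with $h(\gamma)>\nu$. Otherwise $h[\nu]\subseteq\nu$, so the supremum $\zeta$ of the critical sequence of $h$ is at most $\nu$. Then $h[\zeta]\in M$, contradicting Kunen's theorem [Ku] in $N$. Put $\beta=(2^{|\gamma|})^N<\nu$ and $\eta=\sup h[\nu]$.

The set $\sigma=\{h(S):S\in N\text{ is a bounded subset of }\nu\}$ belongs to $M$ and has size at most $\nu$ there. In $M$, let $\mathcal A$ be the set of unions of subsets of $\sigma$. Then
$$|\mathcal A|^M\le(2^\nu)^M\le h(\beta)<j_U(\lambda).$$
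For $A\subseteq\lambda$, the closure of $M$ gives
$$j_U(A)\cap\eta=\bigcup_{\xi<\nu}h(i(A)\cap\xi)\in\mathcal A.$$
For nondecreasing $f$ we have $j_U(f)(|\mathcal A|^M)\le h(i(f)(\beta))<\eta$. So Lemma 3.2 applies. ∎

**Proof of Theorem A(2).** By part (1), it remains to show that $\mathrm{Gal}(U,\lambda,2^\lambda)$ implies tameness.

By (G1), choose $D$ maximal among the RF-predecessors of $U$ of size $<\lambda$. Write $j_U=j_Z^{M_D}\circ j_D$, and let $\lambda_*=\sup j_D[\lambda]$. Then $Z$ is $\lambda_*$-irreducible in $M_D$. Indeed, a nonprincipal RF-predecessor of $Z$ of size $<\lambda_*$ would combine with $D$ to give a strictly larger RF-predecessor of $U$ of size $<\lambda$. By Lemma 3.3 with $\nu=\lambda_*$, the ultrafilter $Z$ is $\lambda_*$-complete in $M_D$.

Apply (G1) in $M_D$ to factor $Z$ into irreducible ultrafilters $Z_m\in N_m$ for $m<n$, where $N_0=M_D$. Let $i_m:V\to N_m$ be the composite embedding. Let $\kappa_m$ and $\delta_m$ be the completeness and the size of $Z_m$ in $N_m$. Each $\kappa_m$ is at least $\lambda_*$, so $\kappa_m>i_m(\rho)$. Since $U$ lives on $\lambda$, we have $\kappa_m\le\delta_m\le i_m(\lambda)$. As $\kappa_m$ is regular in $N_m$, it follows that $\kappa_m<i_m(\lambda)$.

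Let $\nu_m$ be the supremum of the ordinals $i_m(f)(\kappa_m)+1$ over all nondecreasing $f:\lambda\to\lambda$. Then $\kappa_m<\nu_m\le i_m(\lambda)$. Composing functions shows that $\nu_m$ is closed under every such $i_m(f)$.

If $\delta_m\ge\nu_m$, then $Z_m$ is $\nu_m$-irreducible. Lemma 3.3 then gives an RF-predecessor $U'$ of $U$ for which $\mathrm{Gal}(U',\lambda,2^\lambda)$ fails, which is impossible. Hence $\delta_m\le i_m(f_m)(\kappa_m)$ for some nondecreasing $f_m$.

Let $f=\max_{m<n}f_m$. Each $Z_m$ satisfies $(*)$ in $N_m$ for $i_m(f)$. By Łoś's theorem, $U$ is $\lambda$-tame. ∎

**Remark 3.4.** Assume UA and that every irreducible ultrafilter is isomorphic to a Dodd sound one. Let $\lambda$ be any singular cardinal carrying a uniform countably complete ultrafilter $U$. Then $\operatorname{cf}\lambda>\omega$ by countable completeness. Also $\lambda$ is a strong limit, as follows.

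Let $Z$ be Dodd sound on $\delta$ and let $\gamma<\delta$. Then $j_Z{\restriction}P(\gamma)\in M_Z$, so $M_Z$ is closed under $2^\gamma$-sequences. A nonprincipal ultrapower on $\delta$ is never closed under $\delta^+$-sequences, so $2^\gamma\le\delta$.

Now factor $U$ into irreducibles, with notation as above. By uniformity, some factor has $\sup i_m[\lambda]\le\delta_m\le i_m(\lambda)$. Hence $2^\gamma\le\lambda$ for all $\gamma<\lambda$. König's theorem makes these inequalities strict.

## 4. The uniform Galvin property

Throughout §§4–5, $\kappa$ is inaccessible.

**Proposition 4.1.** If a countably complete $U$ satisfies (S), then it is uniformly Galvin and has finitely many skies.

*Proof.* By countable completeness, we may assume that all $W_d$ are $n$-fold sums for the same $n$. So $U$ is given by a tree with $Z_\emptyset=D$ and a p-point $Z_t$ at every other nonterminal node. Let $\pi_t$ represent $\kappa$ modulo $Z_t$ and have fibres of size $<\kappa$. Let $r$ be an injection of the set of nodes into $\kappa$.

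For $A\in U$, fix sets $A_t$ as in (1), and put
$$c_i(A)=\big(A_\emptyset,\ \langle A_t\cap\pi_t^{-1}[i+1]:t\ne\emptyset,\ r(t)\le i\rangle\big).$$
Each $c_i$ has fewer than $\kappa$ values.

Let $A$ and $\mathcal A_i$ be as in the definition, and put $B_{i,t}=\bigcap_{B\in\mathcal A_i}B_t$. By (1), it suffices to show that $\bigcap_iB_{i,t}\in Z_t$ for every $t$. For $t=\emptyset$, this set contains $A_\emptyset$. For $t\neq\emptyset$, each $B_{i,t}$ is in $Z_t$, and therefore so is
$$A_t\cap\bigcap_{i<r(t)}B_{i,t}\cap\{x:\forall i<\pi_t(x)\ \ x\in B_{i,t}\}.$$
If $x$ is in this set and $i\ge\max(r(t),\pi_t(x))$, then $x\in A_t\cap\pi_t^{-1}[i+1]\subseteq B_{i,t}$. So this set is contained in every $B_{i,t}$.

For the skies, consider the corresponding iteration $N_0=M_D,N_1,\dots,N_n=M_U$. Let $Z_m\in N_m$ be its p-points, let $i_m:V\to N_m$ be its embeddings, and put $\kappa_m=i_m(\kappa)$. Constant functions show that there is no sky boundary below $\kappa_0=\kappa$.

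Let $\kappa_m<\nu<\kappa_{m+1}$. Since $Z_m$ is a p-point, some $g:\kappa_m\to\kappa_m$ in $N_m$ has $j_{Z_m}(g)(\kappa_m)\ge\nu$. Write $g=i_m(G)(b)$ with $b<\kappa_m$, and set $f(\xi)=\sup_{\beta\le\xi}G(\beta)(\xi)$. Then $i_m(f)\ge g$ above $b$, so $j_U(f)(\kappa_m)\ge\nu$. Thus every sky boundary is among $\kappa_0,\dots,\kappa_{n-1}$. ∎

The converse rests on the following decomposition lemma. Its first step is a form of Tarski's argument on saturated ideals.

**Lemma 4.2.** Let $U$ be an ultrafilter on a disjoint union $X=\bigcup_\alpha X_\alpha$. For each $\alpha$, let $\mathcal F_\alpha$ be a family of fewer than $\kappa$ many $\kappa$-complete filters on $X_\alpha$, possibly improper. Suppose that for each $B\in U$ there are $F_\alpha\in\mathcal F_\alpha$ such that

- (i) $B\cap X_\alpha\in F_\alpha$ for all $\alpha$;
- (ii) $\bigcup_\alpha R_\alpha\in U$ whenever $R_\alpha\in F_\alpha$ for all $\alpha$.

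Then there are a disjoint union $Y=\bigcup_\alpha Y_\alpha$ with $|Y_\alpha|<\kappa$, pairwise disjoint sets $T_y\subseteq X_\alpha$ for $y\in Y_\alpha$, $\kappa$-complete ultrafilters $Z_y$ on $T_y$, and an ultrafilter $E$ on $Y$, such that
$$U=\{B:\{y:B\cap T_y\in Z_y\}\in E\}\cong\textstyle\sum_EZ_y.\tag{2}$$
For each $y\in Y_\alpha$ there is $F\in\mathcal F_\alpha$ with $Z_y=\{A\cap T_y:A\in F\}$.

If moreover $U$ is $\kappa$-complete and $X_\alpha=\pi^{-1}\{\alpha\}$ for some $\pi:X\to\kappa$ representing $\kappa$, then $E$ is isomorphic to a p-point on $\kappa$.

*Proof.* **Step 1: partitioning one fibre.** Fix $\alpha$ and let $\theta=|\mathcal F_\alpha|+\aleph_0$. For a large $\chi$, take $N\prec H(\chi)$ of size $2^\theta$, closed under $\theta$-sequences, and containing $X_\alpha$ and every member of $\mathcal F_\alpha$. Call two points of $X_\alpha$ equivalent if they belong to the same sets of $N$. Call the equivalence classes *pieces*. There are fewer than $\kappa$ pieces, so for $F\in\mathcal F_\alpha$ any union of $F$-null pieces is $F$-null.

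Call $F\in\mathcal F_\alpha$ *wide* if there are $\theta$ disjoint $F$-positive sets. In that case such sets can be found in $N$, and each contains a positive piece. So a wide filter has at least $\theta$ positive pieces. List the wide filters in order type at most $\theta$, and recursively choose two unused positive pieces for each. Taking the first piece of each pair gives a set $S_\alpha\subseteq X_\alpha$ such that neither $S_\alpha$ nor $X_\alpha\setminus S_\alpha$ belongs to any wide filter.

Suppose $F$ is not wide and $P$ is an $F$-positive piece. We claim that $F\cup\{P\}$ generates an ultrafilter. The family $\mathcal G=\{A\in N:P\subseteq A\subseteq X_\alpha\}$ is closed under intersections of $\theta$ many sets. It has a member $A$ such that $A\setminus A'$ is null for all $A'\in\mathcal G$. Otherwise we could build a decreasing $\theta$-sequence in $\mathcal G$ with positive successive differences, and $F$ would be wide.

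If $A$ split into two positive sets, there would be such a splitting in $N$. One of its halves would lie in $\mathcal G$, contradicting the choice of $A$. So $A$ does not split, and neither does $P$. This proves the claim.

Let $Y_\alpha$ be the set of all ultrafilters obtained in this way. They are $\kappa$-complete, and there are fewer than $\kappa$ of them. Hence they contain pairwise disjoint sets $T_y$, and we may take each $T_y$ inside a piece giving rise to $y$. Let $Z_y$ be the restriction of $y$ to $T_y$. Every non-wide $F\in\mathcal F_\alpha$ is the intersection of a possibly empty subfamily of $Y_\alpha$.

**Step 2: recovering $U$.** By symmetry, assume that $S=\bigcup_\alpha S_\alpha\in U$. Given $B\in U$, take filters $F_\alpha$ as in the hypothesis for $B\cap S$. By (i), $S_\alpha\in F_\alpha$, so $F_\alpha$ is not wide. Thus $F_\alpha$ is the intersection of some $Y'_\alpha\subseteq Y_\alpha$, and $\bigcup_{y\in Y'_\alpha}T_y\in F_\alpha$.

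Put $Y'=\bigcup_\alpha Y'_\alpha$. By (ii), $\bigcup_{y\in Y'}T_y\in U$. By (i), $B\cap T_y\in Z_y$ for all $y\in Y'$. So
$$E=\Big\{Y''\subseteq Y:\bigcup_{y\in Y''}T_y\in U\Big\}$$
is an ultrafilter, and the inclusion $\subseteq$ holds in (2). Both sides are ultrafilters, so they are equal.

For the last assertion, $E$ is $\kappa$-complete because it is a projection of $U$. The map sending $Y_\alpha$ to $\alpha$ has fibres of size $<\kappa$. It is the least nonconstant function modulo $E$, because $\pi$ is the least nonconstant function modulo $U$. ∎

**Lemma 4.3.** Suppose (2) holds, where $|Y|\le\kappa$ and the $Z_y$ are $\kappa$-complete ultrafilters on disjoint sets $T_y$. If $U$ is uniformly Galvin, then so is $Z_y$ for $E$-almost all $y$.

*Proof.* Let $\langle c_i\rangle$ witness the property for $U$. For $R\in Z_y$ put
$$c_i^y(R)=\{c_i(A):A\in U,\ A\cap T_y=R\}.$$
This colouring has fewer than $\kappa$ values.

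Suppose these colourings fail for all $y$ in some $Y^*\in E$. For such $y$, let $R^y$ and $\langle\mathcal R^y_i:i<\kappa\rangle$ be a counterexample. Then $A=\bigcup_{y\in Y^*}R^y$ is in $U$. For $R\in\mathcal R_i^y$ we have $c_i(A)\in c_i^y(R^y)=c^y_i(R)$. So there is $A_{y,i,R}\in U$ of $c_i$-colour $c_i(A)$ with $A_{y,i,R}\cap T_y=R$.

Fix an injection $r:Y^*\to\kappa$, and put
$$\mathcal A_i=\{A_{y,i,R}:r(y)\le i,\ R\in\mathcal R_i^y\}.$$
Each $\mathcal A_i$ has size $<\kappa$, so $\bigcap_i\bigcap\mathcal A_i\in U$. Hence $\bigcap_{i\ge r(y)}\bigcap\mathcal R^y_i\in Z_y$ for some $y\in Y^*$. By $\kappa$-completeness, $\bigcap_{i<\kappa}\bigcap\mathcal R_i^y\in Z_y$, a contradiction. ∎

**Lemma 4.4.** Let $\mathcal K$ be a class of ultrafilters of completeness exactly $\kappa$. Suppose each member of $\mathcal K$ is isomorphic to some $\sum_EZ_y$, where $E$ has completeness exactly $\kappa$ and all $Z_y\in\mathcal K$. Let $U\cong\sum_DZ_d$, where $D$ is countably complete, possibly principal, and all $Z_d\in\mathcal K$. Then $U$ has infinitely many skies, and UA fails.

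*Proof.* Start with $N_0=M_D$, and apply the hypothesis repeatedly inside successive ultrapowers. This gives ultrapower embeddings $i_m:V\to N_m$ for $m<\omega$, and embeddings $k_m:N_m\to M_U$ with $k_m\circ i_m=j_U$. Here $k_m$ is the ultrapower of $N_m$ by a member of $i_m(\mathcal K)$, so its critical point is $\kappa_m=i_m(\kappa)$. The step from $N_m$ to $N_{m+1}$ also has critical point $\kappa_m$. Hence $\kappa_m<\kappa_{m+1}<j_U(\kappa)$.

For $f:\kappa\to\kappa$ and $\xi<\kappa_m$,
$$j_U(f)(\xi)=k_m(i_m(f)(\xi))=i_m(f)(\xi)<\kappa_m.$$
So every $\kappa_m$ is a sky boundary. The $i_m$ also give infinitely many nonisomorphic RF-predecessors of $U$, so UA fails by (G1). ∎

**Proof of Theorem C.** Proposition 4.1 gives the forward implications. For the converses, we first show that a uniformly Galvin ultrafilter $W$ of completeness exactly $\kappa$ is a sum over a p-point.

Let $\langle c_i\rangle$ be its colourings, let $\pi$ represent $\kappa$, and put $X_\alpha=\pi^{-1}\{\alpha\}$. For each colour $s$ of $c_\alpha$, let $F_{\alpha,s}$ be the $\kappa$-complete filter on $X_\alpha$ generated by
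$$\{A\cap X_\alpha:A\in W,\ c_\alpha(A)=s\}.$$
Given $B\in W$, take $F_\alpha=F_{\alpha,c_\alpha(B)}$. Condition (i) of Lemma 4.2 is clear. For (ii), each $R_\alpha\in F_\alpha$ contains $X_\alpha\cap\bigcap\mathcal A_\alpha$ for a family $\mathcal A_\alpha$ of fewer than $\kappa$ sets of colour $c_\alpha(B)$. Thus $\bigcup_\alpha R_\alpha\supseteq\bigcap_\alpha\bigcap\mathcal A_\alpha\in W$.

By Lemmas 4.2 and 4.3, $W\cong\sum_EZ_y$, where $E$ is a p-point and the $Z_y$ are $\kappa$-complete and uniformly Galvin.

Let $\mathcal K$ be the class of $\kappa$-complete uniformly Galvin ultrafilters of size $\kappa$ that are not iterated sums of p-points. If $W\in\mathcal K$, then almost all the $Z_y$ above are in $\mathcal K$. Otherwise, by countable completeness, almost all would be $n$-fold sums of p-points for one $n\ge0$, and $W$ would be an $(n+1)$-fold sum. So Lemma 4.4 applies to $\mathcal K$.

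Now let $U$ be a countably complete uniformly Galvin ultrafilter on $\kappa$. Each class of its colouring $c_0$ generates a $\kappa$-complete filter contained in $U$. Apply Lemma 4.2 to these filters, with a single fibre, and then apply Lemma 4.3. We get $U\cong\sum_DZ_d$, where $D$ has size $<\kappa$ and the $Z_d$ are $\kappa$-complete and uniformly Galvin.

If $U$ has finitely many skies, or if UA holds, Lemma 4.4 shows that $Z_d\notin\mathcal K$ for almost all $d$. This is (S). ∎

The uniform Galvin property passes downward in the Tukey order: compose the colourings with a map that preserves unboundedness. So does $\kappa$-completeness. Theorem C therefore has the following consequence.

**Corollary 4.5.** Let $U$ be an ultrafilter on $\kappa$ that is Tukey below an iterated sum of p-points on $\kappa$. If $U$ has finitely many skies, or if UA holds, then $U$ is itself an iterated sum of p-points.

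## 5. Tukey minimality

Let $F$ be a normal filter on $\kappa$. Thus $F$ is $\kappa$-complete, contains the tails of $\kappa$, and is closed under diagonal intersections. For $s\subseteq\alpha+1$ write
$$F[\alpha,s]=\{A\in F:A\cap(\alpha+1)=s\}.$$
This family is nonempty and closed under intersections of fewer than $\kappa$ sets.

The first step of the next proof is the continuity argument of [DT] and [BD]. Its sharpening for two distinct normal measures appears in [Be2].

**Lemma 5.1.** If $E$ is a p-point on $\kappa$ and $E\le_TF$, then $E$ is isomorphic to a normal measure extending $F$.

*Proof.* Let $\psi:F\to E$ be monotone and cofinal. Let $\pi$ represent $\kappa$ and have fibres $X_\alpha$ of size $<\kappa$. Put $j=j_E$ and $a=[\mathrm{id}]_E$. Let $D=\pi_*E=\{A:\kappa\in j(A)\}$, which is a normal measure.

**Step 1: making $\psi$ continuous.** As $A$ ranges over $F[\alpha,s]$, the set $\psi(A)\cap X_\alpha$ takes fewer than $\kappa$ values. By completeness and monotonicity, there is a least value $H(\alpha,s)$, attained at some $A_{\alpha,s}\in F[\alpha,s]$. Put
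$$C=\mathop{\triangle}_{\alpha<\kappa}\ \bigcap_{s\subseteq\alpha+1}A_{\alpha,s}\in F,\qquad \Phi(A)=\bigcup_{\alpha<\kappa}H(\alpha,A\cap(\alpha+1))\quad(A\subseteq\kappa).$$
If $A\in F$ and $A\subseteq C$, then $A\subseteq A_{\alpha,A\cap(\alpha+1)}$ for every $\alpha$, and so $\psi(A)=\Phi(A)$. Since $j(\pi)(a)=\kappa$, every $A\subseteq\kappa$ satisfies
$$\Phi(A)\in E\iff a\in j(H)\big(\kappa,\,j(A)\cap(\kappa+1)\big).$$

**Step 2: $F\subseteq D$.** Suppose $A_0\in F\setminus D$. For every $A\subseteq A_0$ we have $j(A)\cap(\kappa+1)=A$. Therefore
$$E=\{B\subseteq\kappa:\exists A\subseteq A_0\ \ (a\in j(H)(\kappa,A)\text{ and }\Phi(A)\subseteq B)\}.$$
The inclusion $\supseteq$ follows from the preceding equivalence. For $\subseteq$, given $B\in E$, choose $A\in F$ with $A\subseteq A_0\cap C$ and $\psi(A)\subseteq B$.

Since $V_{\kappa+1}\subseteq M_E$ and $H\subseteq V_\kappa$, this formula defines $E$ inside $M_E$. But a nonprincipal $\kappa$-complete ultrafilter on $\kappa$ never belongs to its own ultrapower. This contradiction shows that $F\subseteq D$.

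**Step 3: $E\cong D$.** For infinite $\alpha$ there are at most $2^{|\alpha|}$ sets $H(\alpha,s)$. Choose $S_\alpha\subseteq X_\alpha$ splitting each of them that has size at least $2^{|\alpha|}$. There is $A\in F$ with $A\subseteq C$ such that $\Phi(A)$ is either contained in or disjoint from $\bigcup_\alpha S_\alpha$. Then $|\Phi(A)\cap X_\alpha|<2^{|\alpha|}$ for all infinite $\alpha$.

Let $g$ map each such set $\Phi(A)\cap X_\alpha$ injectively into $P(\alpha)$. Then $R=[g]_E$ is a subset of $\kappa$. Since $j(R)\cap\kappa=R$, we have $g(y)=R\cap\pi(y)$ for $E$-almost all $y$. Hence $\pi$ is injective on a set in $E$, and $E\cong D$. ∎

**Proposition 5.2.** Every nonprincipal ultrafilter $U\le_TF$ has completeness exactly $\kappa$ and is isomorphic to a sum $\sum_DZ_\alpha$, where $D\supseteq F$ is a normal measure and all $Z_\alpha\le_TF$.

*Proof.* Let $\varphi:F\to U$ be monotone and cofinal. Then $U$ is $\kappa$-complete and is generated by at most $2^\kappa$ sets. If it were $\kappa^+$-complete, it would be $(2^\kappa)^+$-complete and hence principal. So its completeness is $\kappa$. Let $\pi$ represent $\kappa$, and put $X_\alpha=\pi^{-1}\{\alpha\}$.

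Let $F_{\alpha,s}$ be the filter on $X_\alpha$ generated by $\{\varphi(A)\cap X_\alpha:A\in F[\alpha,s]\}$. It is $\kappa$-complete. Given $B\in U$, choose $A\in F$ with $\varphi(A)\subseteq B$, and let $F_\alpha=F_{\alpha,A\cap(\alpha+1)}$. Condition (i) of Lemma 4.2 holds.

For (ii), let $R_\alpha\supseteq\varphi(A_\alpha)\cap X_\alpha$ with $A_\alpha\in F[\alpha,A\cap(\alpha+1)]$. The set $A'=\bigcap_\alpha A_\alpha$ contains $A\cap\triangle_\alpha A_\alpha$, so it is in $F$. Thus $\bigcup_\alpha R_\alpha\supseteq\varphi(A')\in U$.

Lemma 4.2 gives $U\cong\sum_EZ_y$ with $E$ a p-point. Since $E\le_{RK}U\le_TF$, Lemma 5.1 applies to $E$. Finally, each $Z_y$ is the trace on $T_y$ of some $F_{\alpha,s}$. So
$$A\mapsto\varphi\big(s\cup(A\setminus(\alpha+1))\big)\cap T_y$$
is a monotone cofinal map from $F$ to $Z_y$. ∎

**Proof of Theorem D.** The Cartesian and Fubini products of the $D_i$ are Tukey equivalent [BD], so we may use the Cartesian product and assume the $D_i$ are distinct. Choose disjoint sets $P_i\in D_i$. The filter $F=D_1\cap\dots\cap D_n$ is normal, and $A\mapsto(A\cap P_i)_{i\le n}$ is a monotone cofinal map from $F$ to the product. Hence $U\le_TF$.

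An ultrafilter extending $F$ is one of the $D_i$. So Proposition 5.2 gives $D_i\le_{RF}U$ for some $i$, and hence $D_i\le_TU$. For $n=1$, this is Tukey minimality. If $U$ is a normal measure, then $D_i\le_{RK}U$ forces $U=D_i$. This proves (1).

For (2), let $\mathcal K$ be the class of nonprincipal ultrafilters Tukey below $F$ that are not isomorphic to finite Fubini products of the $D_i$. There are only countably many such products. So by Proposition 5.2 and countable completeness, $\mathcal K$ satisfies the hypothesis of Lemma 4.4. That lemma gives $U\notin\mathcal K$. ∎

## 6. Canonical inner models

Besides the theorems of [Be] and [BG] stated in §1, we use one more fact from [Be]: if a Dodd sound $\delta$-complete ultrafilter on $\delta$ is not a p-point, then $\delta$ is a limit of superstrong cardinals.

**Proof of Theorem B.** By (H) and (G1), $j_U$ is a finite iteration of ultrafilters $Z_m\in N_m$, each $\delta_m$-complete on $\delta_m$.

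We may arrange that $\delta_0\le\delta_1\le\cdots$. Indeed, if $\delta_{m+1}<\delta_m$, then $Z_{m+1}$ is an ultrafilter of $N_m$, and these two steps form a Fubini product. The product commutes, because $Z_m$ is $(2^{\delta_{m+1}})^+$-complete. Since $j_{Z_{m+1}}$ fixes $\delta_m$, exchanging the factors exchanges the two ordinals.

Let $i_m:V\to N_m$ be the composite embedding. The steps now fall into three consecutive blocks:
$$\delta_m<\sup i_m[\mu],\qquad \sup i_m[\mu]\le\delta_m\le i_m(\mu),\qquad i_m(\mu)<\delta_m.$$
The first block gives an ultrafilter $D$ of size $<\mu$. Let $U'$ be the ultrafilter given by the first two blocks. Then $U\cong\sum_{U'}W_x$, where each $W_x$ is $\mu^+$-complete. Replacing $A\in U$ by $\{x:A_x\in W_x\}$ shows that it suffices to prove $\mathrm{Gal}(U',\mu,\mu^+)$.

If the second block is empty, then $U'=D$. By GCH it has at most $\mu$ members, and the pigeonhole principle applies.

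Otherwise, $M_D$ has a measurable cardinal in the interval $[\sup j_D[\mu],j_D(\mu)]$. By elementarity, every interval $(\xi,\mu]$ with $\xi<\mu$ contains a measurable cardinal. So $\mu$ is an uncountable strong limit cardinal.

*Case 1: $\mu$ is singular.* The steps of the second block satisfy $i_m(\operatorname{cf}\mu)<\delta_m<i_m(\mu)$. In particular $j_D$ is discontinuous at $\mu$, so $\operatorname{cf}\mu>\omega$. Thus $U'$ is $\mu$-tame, with $f$ the identity, and Theorem A(1) applies.

*Case 2: $\mu$ is regular.* Then $\mu$ is inaccessible and $\sup j_D[\mu]=j_D(\mu)=\mu$. So $U'\cong\sum_DU_d$, where each $U_d$ is a nonprincipal $\mu$-complete ultrafilter on $\mu$. Thus $\mu$ is measurable, and by hypothesis the superstrong cardinals below $\mu$ are bounded by some $\gamma<\mu$.

Factor $U_d$ into irreducibles. Each factor lives on a cardinal between $\mu$ and the current image of $\mu$, and all the embeddings fix $\gamma$. So, in the relevant model, that cardinal is not a limit of superstrong cardinals, and the factor is a p-point.

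By [Be], $U_d$ is Galvin. By [BG], it is therefore an iterated sum of p-points on $\mu$ itself. Hence $U'$ satisfies (S), and Proposition 4.1 gives $\mathrm{Gal}(U',\mu,\mu^+)$. ∎
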